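\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\pcom}{_{p}^{\wedge}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\holim}{\operatornamewithlimits{holim}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rm}[Thm]{Remark}

\title{Friedlander's theorem for Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
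For an arbitrary Kac-Moody group we construct a spectral sequence which converges to the mod $p$ cohomology of the homotopy fixed
points of the Frobenius map. Its initial column is the cohomology of the group over a finite field, and the other columns come from
twisted forms indexed by the straight conjugacy classes of the Weyl group. We deduce the sharp range of degrees in which
Friedlander's theorem remains true.
\end{abstract}
\maketitle

\section{Introduction}

Tits (\cite{Tits}) attached to each Kac-Moody root datum a group $G(k)$ over any field $k$. Over the complex numbers this group
has a unitary form $K$, and the classifying space $BK$ shares many properties with that of a compact Lie group (\cite{BrK}). Let
now $k$ be a field with $q$ elements and $p$ a prime not dividing $q$. If the Weyl group $W$ is finite, a theorem of Friedlander
(\cite{Friedlander}) identifies $BG(k)$, at the prime $p$, with the space $X$ of homotopy fixed points of the unstable Adams map
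$\psi^q$ on $BK\pcom$. Foley (\cite{Foley}) constructed $\psi^q$ for infinite $W$, so that both spaces are always defined.
But they are no longer equivalent. Aguad\'e and Ruiz (\cite{AR}, section 9) found this in rank two and proposed it for further
study. Independently, Foley proved that for simply connected groups of rank two and odd $p$ the two spaces have the same
cohomology only when both are acyclic (\cite{Foley}, Theorem E). These results come from computing each side separately. As far
as we know, no formula relating the two sides was available.

Our main result (Theorem \ref{Main}) is such a formula. It holds for every root datum, every $q$ and every prime $p\nmid q$,
including $p=2$. Call $w\in W$ \emph{straight} if $l(w^i)=i\,l(w)$ for all $i>0$, and let $G_w$ be the subgroup of $G(\bar k)$
fixed by the Frobenius map twisted by $w$. We construct a spectral sequence
$$E_1=\bigoplus_{w}H^{*-2l(w)}(G_w;\chi_w)\ \Longrightarrow\ H^*(X;\Fp),$$
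where $w$ runs over the straight elements up to conjugacy and $\chi_w\colon G_w\to\Fp^\times$ is an explicit character. The term
$w=1$ is the cohomology of $G(k)$. A finite Weyl group has no other straight element, and this is Friedlander's theorem. In
general, the remaining terms account for the whole discrepancy.

Two consequences are drawn in the last section. Let $W$ be infinite and let $\nu$ be the least size of a subdiagram which is not of
finite type. Then the cohomology of the pair $(X,BG(k))$ vanishes below degree $2\nu$, and we compute it in degree $2\nu$, where
it is non-zero exactly when $q^\nu\equiv1\;(p)$ (Theorem \ref{range}). Also, for fixed $q$, Friedlander's theorem fails at a finite
non-empty set of primes in affine type, and at almost all primes in indefinite type with at least three simple roots (Theorem
\ref{primes}).

For the proof we replace $X$ by the quotient of a Kac-Moody group ind-scheme by Frobenius conjugation (section \ref{model}) and we
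stratify this quotient (section \ref{strata}). The strata are analyzed through the sets of points of the building which are moved
least by a twisted Frobenius map (sections \ref{minsets} and \ref{twisted}).

\begin{Rm}
For loop groups our strata are unions of the classical Newton strata. In that case He (\cite{He}, see also \cite{HN}) showed that
Frobenius conjugacy classes correspond to straight classes, and Zhu (\cite{Zhu}) studies the resulting stratified stack and its
sheaves. The idea of passing to the minimum set of a displacement function comes from \cite{HN}, and Li, Nadler and Yun
(\cite{LNY}) use it to decompose the cocenter of the affine Hecke category in a way which is formally close to Theorem \ref{Main}.
Straight elements in arbitrary Coxeter groups were studied by Krammer (\cite{Krammer}) and, through their axes in the Davis
complex, by Marquis (\cite{Marquis}); see also \cite{HS}. The shape of the spectral sequence is modelled on \cite{AB}.
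\end{Rm}

\section{Kac-Moody groups and their buildings}\label{prelim}

We refer to \cite{Remy} and \cite{MarquisBook} for Kac-Moody groups, and to \cite{Davis} and \cite{BH} for the metric geometry of
buildings. The following notation is used everywhere.

\begin{enumerate}
\item $k$ is a field with $q$ elements, of characteristic $\ell$, and $p\ne\ell$ is a prime. Cohomology has coefficients in $\Fp$
unless others are shown, and \emph{acyclic} means $\Fp$-acyclic.
\item $\mathcal D$ is a Kac-Moody root datum, with generalized Cartan matrix $A$ indexed by a finite set $S$, character lattice
$\Lambda$, Weyl group $W$ and length function $l$. A subset $I\subset S$ is \emph{spherical} if $W_I$ is finite.
\item $G=G_{\mathcal D}(\bar k)$ is the discrete Kac-Moody group, with its standard subgroups $T$ and $N$, $N/T=W$. The subgroup
generated by the positive root groups is $U$, and $P_I=L_I\ltimes V_I$ is the standard parabolic subgroup of spherical type $I$.
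\item $\sigma$ is the Frobenius automorphism of $G$, whose fixed subgroup is $G(k)$. For $w\in W$ we choose a lift
$\dot w\in N$ and put
$$F_w(g)=\dot w\sigma(g)\dot w^{-1},\qquad G_w=\{g\in G\mid F_w(g)=g\}.$$
We take $\dot1=1$, so that $G_1=G(k)$.
\item $\cS$ contains one straight element from each conjugacy class of $W$ which has one.
\item $X$ is the homotopy pullback of the two maps $(1,1),(1,\sigma)\colon BG\pcom\to BG\pcom\times BG\pcom$, and
$\iota\colon BG(k)\to X$ is the natural map.
\end{enumerate}

By \cite{Foley}, Theorems A and D, there is an equivalence $BG\pcom\simeq BK\pcom$ under which $\sigma$ is an unstable Adams map
$\psi^q$. So $X$ is the space of the introduction.

We also need Mathieu's group ind-scheme $\bG$ (\cite{Mathieu}; see \cite{MarquisBook}, chapter 8, and the summary in \cite{RW},
9.1). It is defined over $k$ and we regard it over $\bar k$. For spherical $I$ it has affine subgroup schemes
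$\bP_I=\bL_I\ltimes\bV_I$, with $\bL_I$ connected reductive, $\bL_I(\bar k)=L_I$, and $\bV_I$ connected pro-unipotent. We write
$\bB=\bP_\varnothing$. The quotient $\bG/\bP_I$ is an ind-projective variety, over which $\bG$ is a Zariski locally trivial
$\bP_I$-bundle. Its $\bB$-orbits are affine spaces of dimension $l(w)$, for $w$ shortest in $wW_I$, and their closures are given by
the Bruhat order. For any algebraically closed field $\Omega\supset\bar k$, the group $\bG(\Omega)$ contains
$G_{\mathcal D}(\Omega)$ and has a $BN$-pair with the same building. We describe subsets of $\bG$ by their points over all such
fields. By \emph{$\sigma$-conjugation} we mean the action $(h,g)\mapsto hg\sigma(h)^{-1}$ of $\bG$ on itself.

Let $\Delta$ be the Davis realization of this building. It is the order complex of the poset of spherical residues, with a
complete CAT(0) metric $d$ for which apartments are convex. We write $\Sigma$ for the standard apartment, $C$ for the standard
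closed chamber, $R_I$ for the residue of type $I$ containing $C$, and $\delta$ for the Weyl distance. We fix a point $o\in C$. The
Frobenius map acts on $\Delta$ as a type-preserving isometry which fixes $\Sigma$ pointwise. The chambers containing a point $x$
form a spherical residue $R(x)$, the \emph{support} of $x$. In any apartment containing $x$, the walls through $x$ are the walls
which cut $R(x)$.

In an apartment, every wall has a neighbourhood isometric to the product of the wall and an interval. This is because each
Coxeter cell is a zonotope, symmetric about the walls which meet it. It follows that open half-apartments are convex and that:

\medskip\noindent
$(\ast)$ \emph{A geodesic with two points in a wall is contained in that wall. Any other geodesic which meets the wall at an
interior point crosses it there.}

\begin{Lem}\label{monotone}
Let $x,y\in C$ have stabilizers $W_x,W_y$ in $W$. If $u\le v$ in the Bruhat order, then $d(x,uy)\le d(x,vy)$, and the inequality
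is strict unless $W_xuW_y=W_xvW_y$. In particular, $\{g\in\bG\mid d(x,gy)\le r\}$ is a closed union of finitely many Bruhat
cells.
\end{Lem}

\begin{proof}
We may assume $u=tv$ for a reflection $t$ whose wall separates $C$ from $vC$. Reflecting the part of $[x,vy]$ beyond the wall
gives a path of the same length from $x$ to $uy$. By $(\ast)$, this path can be geodesic only if $x$ or $vy$ is on the wall, and
then the double cosets agree. Finally, $d(x,gy)=d(x,vy)$ for $g\in\bB v\bB$, and $W$ acts properly on $\Sigma$.
\end{proof}

For $M\subset\Delta$, let $\langle M\rangle$ be the full subcomplex of $\Delta$ on the vertices $R(x)$, $x\in M$.

\begin{Lem}\label{nerve}
If $M$ is convex and non-empty, then $\langle M\rangle$ is contractible.
\end{Lem}

\begin{proof}
For a spherical residue $R$, put $\St(R)=\{y\mid R(y)\subset R\}$. In an apartment which meets $R$, this is the set of points
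lying strictly on the same side as $R$ of each wall which does not cut $R$. Since any two points lie in an apartment, $\St(R)$ is
open and convex. Give the poset $Q=\{R(x)\mid x\in M\}$ the topology whose open sets are the lower sets. The support map $M\to Q$
is continuous, and the preimage of each minimal open set $Q_{\le R}$ is the non-empty convex set $M\cap\St(R)$. By \cite{McCord},
Theorems 2 and 6, the spaces $M$, $Q$ and $\langle M\rangle$ are weakly equivalent.
\end{proof}

\section{The minimal set of a twisted Frobenius map}\label{minsets}

Let $g\in\bG(\Omega)$ and let $\phi=g\sigma$, an isometry of $\Delta$. For any point $x$ and any chamber $D$, put
$$|\phi|=\lim_i\frac{d(x,\phi^ix)}{i}=\inf_yd(y,\phi y),\qquad l(\phi)=\lim_i\frac{l(\delta(D,\phi^iD))}{i}.$$
These numbers depend only on the $\sigma$-conjugacy class of $g$, and $l(\phi)\le l(\delta(D,\phi D))$. The set
$\Min(\phi)=\{x\mid d(x,\phi x)=|\phi|\}$ is closed and convex. We define $|v|$ and $\Min(v)$ in the same way for $v\in W$ acting
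on $\Sigma$. If $\delta(D,\phi D)=v$ is straight, then $\delta(D,\phi^iD)=v^i$ and so
\begin{equation}\label{straightinv}
l(\phi)=l(v),\qquad|\phi|=|v|.
\end{equation}

\begin{Lem}\label{bounded}
$\Min(\phi)$ is not empty, and its distance to $o$ is bounded in terms of the Bruhat cell of $g$.
\end{Lem}

\begin{proof}
Let $f(u)=\min_{x\in C}d(x,ux)$. The minimum of $d(x,\phi x)$ on a chamber $D$ is $f(\delta(D,\phi D))$. If it is not a global
minimum then, by convexity, it is not a local one, and so some chamber meeting $D$ has a smaller minimum. Start at $C$ and repeat
this step. The number of steps is at most the number of $u$ with $f(u)\le f(\delta(C,\phi C))$, which is finite.
\end{proof}

If $|\phi|>0$, then $\Min(\phi)$ is a union of parallel lines, the axes of $\phi$ (\cite{BH}, II.6.8). For $x\in\Min(\phi)$ let
$x_t$ be the point of the axis of $x$ at signed distance $t$, so that $\phi x=x_{|\phi|}$. If $|\phi|=0$ we put $x_t=x$. The maps
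$x\mapsto x_t$ are isometries of $\Min(\phi)$ which commute with the centralizer of $\phi$. We call $x$ \emph{regular} if
$R(x_t)$ is constant for $t$ near $0$. For any $x\in\Min(\phi)$ and small $t\ne0$ the point $x_t$ is regular. Looking in an
apartment which contains $x$ and $\phi x$, we see from $(\ast)$ that
\begin{equation}\label{proj}
R(x_t)=\operatorname{proj}_{R(x)}\phi R(x)\quad\text{for small }t>0.
\end{equation}

\begin{Prop}\label{normalform}
Let $x\in C$ be a regular point of $\Min(g\sigma)$ with support $R_J$, and let $v$ be the shortest element such that
$g\in\bP_Jv\bP_J$. Then $v$ is straight and permutes the simple roots of $J$. For every $g'\in\bP_Jv\bP_J$ there is a chamber
$D\in R_J$ with $\delta(D,g'\sigma D)=v$; in particular $l(g'\sigma)=l(v)$ and $|g'\sigma|=|v|$.
\end{Prop}

\begin{proof}
Fix $i>0$ and take an apartment which contains a neighbourhood of $[x,\phi^ix]$ in the axis of $x$. By regularity and $(\ast)$, a
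wall through one of the points $\phi^jx$, $0\le j\le i$, contains the whole segment. So $x$ and $\phi x$ lie on the same walls,
that is, $v$ normalizes $W_J$. Being shortest in its coset, $v$ permutes the simple roots of $J$. Hence
$\bP_Jv\bP_J=\bB v\bP_J=\bV_J\bL_J\dot v\bV_J$.

The gallery distance between the supports of two points is the number of walls which strictly separate them. Thus $l(v)$ walls
cross each segment $[\phi^jx,\phi^{j+1}x]$, and the gallery distance from $R_J$ to $\phi^iR_J$ is $i\,l(v)$. On the other hand,
$$g\sigma(g)\cdots\sigma^{i-1}(g)\in(\bP_Jv\bP_J)^i=(\bB v\bB)^i\bP_J.$$
If $l(v^i)<i\,l(v)$, then $(\bB v\bB)^i$ is a union of cells of length less than $i\,l(v)$, a contradiction. So $v$ is straight.
By Lang's theorem, $\bL_J$ is transitive on $\bL_J\dot v$ under $\sigma$-conjugation. Therefore $g'$ is $\sigma$-conjugate under
$\bL_J$ to an element of $\bV_J\dot v\bV_J\subset\bB v\bB$, and (\ref{straightinv}) applies.
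\end{proof}

\begin{Lem}\label{local}
In the situation of \ref{normalform}, write $g\in\bV_Jg_0\bV_J$ with $g_0\in\bL_J\dot v$. If $y\in\Min(\phi)\cap\St(R_J)$, then
the stabilizer of $y$ in $\bL_J$ is a parabolic subgroup which is stable under $F(h)=g_0\sigma(h)g_0^{-1}$.
\end{Lem}

\begin{proof}
The residues contained in $R_J$ correspond to the parabolic subgroups of $\bL_J$. Since $\bV_J$ acts trivially on $R_J$, the map
$R\mapsto\operatorname{proj}_{R_J}\phi R$ corresponds to $F$. So we have to show that $\operatorname{proj}_{R_J}R(\phi y)=R(y)$.
This is clear if $|\phi|=0$. Otherwise, take an apartment containing $y$ and $\phi y$. It contains $x$ and $\phi x$, and the
convex hull of these four points, which is a flat parallelogram or a segment. A wall through $x$ contains $\phi x$. By $(\ast)$,
it either contains the whole convex hull or misses $[y,\phi y]$. Hence $y$ and $\phi y$ have the same position with respect to
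each wall of $R_J$, as required.
\end{proof}

\begin{Prop}\label{finite}
If $M$ is a bounded subset of $\Min(\phi)$, then $\langle M\rangle$ is finite.
\end{Prop}

\begin{proof}
The group $\bL_J$ has finitely many $F$-stable parabolic subgroups. So, by \ref{local}, each regular point has a neighbourhood in
$\Min(\phi)$ which is covered by finitely many chambers. For arbitrary $x\in\Min(\phi)$, choose $t>0$ with $x_t$ and $x_{-t}$
regular. Since $y\in[y_{-t},y_t]$, some neighbourhood of $x$ in $\Min(\phi)$ is covered by finitely many apartments. Thus
$\Min(\phi)$ is locally compact, and its closed balls are compact by the Hopf-Rinow theorem. So $M$ is covered by finitely many
apartments, and it meets only finitely many chambers of each.
\end{proof}

\section{The twisted forms $G_w$}\label{twisted}

In this section $\Omega=\bar k$ and $w$ is straight. The group $G_w$ commutes with $\dot w\sigma$, so it acts on
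$\Min(\dot w\sigma)$. The apartment $\Sigma$ is convex and invariant under $\dot w\sigma$, and hence
$\Min(\dot w\sigma)\cap\Sigma=\Min(w)$. All that has been said applies also to the negative building $\Delta_-$ of $G$, where we
write $\Sigma_-$ and $\Min_-$.

\begin{Lem}\label{signs}
Let $x$ be a regular point of $\Min(w)$, with support of type $J$. Then $w$ permutes the positive roots whose walls contain $x$. If
$aC$ is the chamber of $R(x)$ closest to $C$, then $a^{-1}wa$ is the shortest element of $W_Ja^{-1}waW_J$.
\end{Lem}

\begin{proof}
The walls through $x$ are those which contain the axis of $x$. They form a finite $w$-invariant set, and so the side of such a
wall on which $w^iC$ lies is a periodic function of $i$. Since $w$ is straight, the chambers $w^iC$ lie in this order on a minimal
gallery, and the side changes at most once. So it is constant, which is the first assertion. Now $aC$ is on the same side as $C$
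of each of these walls, and hence so is $waC$. Thus no wall of $R(x)$ or of $wR(x)$ separates $aC$ from $waC$.
\end{proof}

\begin{Prop}\label{domain}
$\Min(\dot w\sigma)=(U\cap G_w)\Min(w)$ and $\Min_-(\dot w\sigma)=(U\cap G_w)\Min_-(w)$.
\end{Prop}

\begin{proof}
The same argument works for both buildings. The right-hand side is the intersection of the left-hand side with a subcomplex, so it
is closed. By connectedness, it suffices to show that it contains a neighbourhood of each $x\in\Min(w)$. Using the isometries
$y\mapsto y_t$, we may assume that $x$ is regular.

Let $L$ be the reductive group generated by $T$ and the root groups of the walls through $x$, and let $U_L\subset U$ be generated by
the positive ones. By \ref{signs}, both are $F_w$-stable. If $y\in\Min(\dot w\sigma)$ is close to $x$, its stabilizer $Q$ in $L$ is
an $F_w$-stable parabolic subgroup; this is \ref{local}, after conjugation by an element of $N$. By the Bruhat decomposition, the
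$U_L$-orbit of $Q$ has exactly one member $Q_0$ which contains $T$. Then $Q_0$ is $F_w$-stable. As $U_L\cap Q_0$ is connected, Lang's
theorem gives $u\in U_L\cap G_w$ with $Q=uQ_0u^{-1}$. So $u^{-1}y$ lies in the standard apartment.
\end{proof}

The next result extends to the twisted forms the acyclicity of unipotent radicals proved in \cite{Foley}, Theorem C, and in
\cite{AR} for rank two.

\begin{Prop}\label{acyclic}
Assume that $w$ permutes the simple roots of a spherical set $J$. Then the inclusion of the finite group $L_J\cap G_w$ in
$P_J\cap G_w$ induces an isomorphism in cohomology.
\end{Prop}

\begin{proof}
An element of $P_J\cap\dot wV_J\dot w^{-1}$ fixes all chambers of $wR_J$, and hence, by projection, all chambers of $R_J$. It lies in
$TU\cap\dot wU\dot w^{-1}\subset U$, and therefore in $V_J$. Since $L_J$ is $F_w$-stable, it follows that
$$P_J\cap G_w=(L_J\cap G_w)\ltimes V,\qquad V=V_J\cap G_w.$$
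We show that $V$ is acyclic.

By the Birkhoff decomposition, $\Sigma_-$ is a strict fundamental domain for $U$ on $\Delta_-$. The stabilizer in $U$ of a point
of $\Sigma_-$ is a unipotent algebraic group generated by root groups, and in particular a locally finite $\ell$-group. The
projection $U\to U\cap L_J$ maps this stabilizer into itself. Hence $\Theta=(U\cap L_J)\Sigma_-$ is a strict fundamental domain for
$V_J$. Let $\Xi\subset\Sigma_-$ be the closed sector bounded by the walls of $W_J$ which contains the standard chamber. It is fixed
pointwise by the negative Borel subgroup of $L_J$. The Bruhat decomposition of $L_J$ shows that $\Theta=L_J\Xi$, and that any two
translates of $\Xi$ by $L_J$ lie in an apartment $h\Sigma_-$ with $h\in L_J$. So $\Theta$ is convex.

Put $M=\Min_-(\dot w\sigma)$. By \ref{domain} we have $M=V(M\cap\Theta)$. Thus $V$ acts on $\langle M\rangle$ with acyclic
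stabilizers and with quotient $\langle M\cap\Theta\rangle$. Both complexes are contractible by \ref{nerve}, and so $V$ is acyclic.
\end{proof}

A wall of $\Sigma$ is \emph{transverse} to $w$ if some axis of $w$ crosses it. The distance to the wall is then a convex function
on that axis which tends to infinity at both ends. So all axes cross the wall in the same direction, which we call positive. For
$z\in W$, let $\beta_w(z)$ be the number of transverse walls crossed by a gallery from $C$ to $zC$, counted with signs. In
particular $\beta_1=0$. The centralizer $C_W(w)$ preserves the set of transverse walls and their orientations, so
$$\beta_w\colon C_W(w)\to\Z$$
is a homomorphism. Counting the walls between the chambers $aC$ and $waC$ of \ref{signs}, and using \ref{normalform}, we get
$\beta_w(w)=l(w)$. By Lang's theorem for $T$, the image of $N\cap G_w$ in $W$ is $C_W(w)$.

\section{An algebraic model for the homotopy fixed points}\label{model}

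Our ind-schemes are increasing unions of quasi-compact separated $\bar k$-schemes. For such a $Y$, let $C^*(Y)$ be the homotopy
limit of the \'etale cochain complexes of these schemes. If a group ind-scheme $\bH$ acts on $Y$, let $C^*_\bH(Y)$ be the
totalization of the cosimplicial complex $C^*(\bH^i\times Y)$. These are $E_\infty$-algebras, and tensor products over them are
derived. For a discrete group acting on a set we obtain the cochains of the Borel construction. If $Z\subset Y$ is locally closed
and invariant, we can also take coefficients in $\F_Z$, the extension by zero of the constant sheaf $\Fp$ on $Z$. When
$\bH\subset\bG$ acts on $Y=\bG$ by $\sigma$-conjugation, we abbreviate
$$C^*_\bH[Z]=C^*_\bH(\bG;\F_Z).$$
This is the complex of relative cochains of the pair $(\overline Z,\overline Z-Z)$, and it is a module over $C^*_\bH(Z)$. We write
$H^*_\bH[Z]$ for its cohomology and omit $\bH$ when it is trivial.

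We use proper base change, \'etale descent, the K\"unneth formula and the acyclicity of affine spaces and of the groups $\bV_I$. For
schemes not of finite type, the last two follow by passing to the limit. Descent gives
$C^*_\bG(Y\times\bG/\bP_I)\simeq C^*_{\bP_I}(Y)$, also with coefficients. We fix a primitive $p$-th root of unity, so that
$H^{2n}_c(\mathbb A^n)=\Fp$.

\begin{Lem}\label{cell}
If $v$ is shortest in $vW_J$, then $H^*[\bB v\bP_J]$ is a free module over $H^*(\bB v\bP_J)=H^*(\bL_J)$ on one class $\xi_v$ of
degree $2l(v)$, the pullback of the generator of $H_c^{2l(v)}(\bB v\bP_J/\bP_J)$.
\end{Lem}

\begin{proof}
As $\bG\to\bG/\bP_J$ is locally trivial, the derived direct image of $\F_{\bB v\bP_J}$ is extended by zero from the Schubert cell.
The cell has projective closure and the bundle is trivial over it. So the cohomology is
$H^*_c(\mathbb A^{l(v)})\otimes H^*(\bP_J)$.
\end{proof}

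Filtering by Bruhat cells, we see that $H^*(\bG)$ is connected and of finite type, and that in each degree it agrees with the
cohomology of any large enough closed union of cells. Hence the K\"unneth formula holds for products with $\bG$, and similarly for
products with $\bG/\bP_I$. Moreover, the algebra $\cA=C^*_\bG(\mathrm{pt})$ has cohomology of finite type, with $H^0=\Fp$ and
$H^1=0$.

\begin{Prop}\label{discrete}
The restriction $\cA\to C^*(BG)$ is an equivalence.
\end{Prop}

\begin{proof}
Let $I$ run over the poset of spherical sets. We first recall why
\begin{equation}\label{flags}
\holim_IC^*(\bG/\bP_I)\simeq\Fp
\end{equation}
(cf.\ \cite{BrK}). Let $D(u)$ be the right descent set of $u\in W$, which is spherical. Then $H^*(\bG/\bP_I)$ has a Schubert basis,
compatible with pullbacks and indexed by the $u$ with $D(u)\cap I=\varnothing$. The higher limits of the summand indexed by $u$ are
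the cohomology of the poset relative to the subposet $\{I\mid I\cap D(u)\ne\varnothing\}$. For $u\ne1$ this subposet is
contractible, by $I\supset I\cap D(u)\subset D(u)$. This proves (\ref{flags}).

It follows that $\cA\simeq\holim C^*_{\bP_I}(\mathrm{pt})\simeq\holim C^*_{\bL_I}(\mathrm{pt})$. On the other hand,
$C^*(BG)\simeq\holim C^*(BL_I)$, because $G$ acts on $\Delta$ with fundamental domain $C$ and the groups $V_I$ are acyclic
(\cite{Foley}, Theorems B and C). Finally, $C^*_{\bL_I}(\mathrm{pt})\to C^*(BL_I)$ is an equivalence, by the theorem of Friedlander
and Mislin for reductive groups over the algebraic closure of a finite field (\cite{FM}, section 2).
\end{proof}

In particular $H_1(BG)=0$, and so $BG\pcom$ is simply connected and has the cohomology of $BG$ (\cite{BK}, VII.3.2). We need the
following form of the Eilenberg-Moore theorem.

\begin{Lem}\label{EM}
Let $\bH$ be $\bG$ or $\bG\times\bG$, acting on $Y$, and let $\cA'=C^*_\bH(\mathrm{pt})$. Then
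$C^*_\bH(Y)\otimes_{\cA'}\Fp\to C^*(Y)$ is an equivalence. Moreover, $-\otimes_{\cA'}\Fp$ detects equivalences between modules with
cohomology bounded below.
\end{Lem}

\begin{proof}
Since $H^0(\cA')=\Fp$ and $H^1(\cA')=0$, the bar construction shows that $-\otimes_{\cA'}\Fp$ preserves the lowest non-zero
cohomology group of a module. This gives the second assertion.

Call a module $M^\bullet$ over the cosimplicial algebra $C^*(\bH^\bullet)$ \emph{cartesian} if each map $[0]\to[i]$ induces an
equivalence $C^*(\bH^i)\otimes M^0\to M^i$. By the K\"unneth formula, $C^*(\bH^\bullet\times Y)$ is cartesian. We show that
$\operatorname{Tot}(M^\bullet)\otimes_{\cA'}\Fp\to M^0$ is an equivalence whenever $M^\bullet$ is cartesian and the cohomology of
$M^0$ vanishes below some degree $e$. The cosimplicial vector space $H^e(M^\bullet)$ is constant, so
$\operatorname{Tot}(M^\bullet)$ also vanishes below degree $e$ and has the same $H^e$ as $M^0$. We get a map
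$C^*(\bH^\bullet)\otimes H^e(M^0)[-e]\to M^\bullet$. The claim is clear for its source, and its cofibre is cartesian and vanishes
below degree $e+1$. Repeating the argument proves the claim in any given degree.
\end{proof}

\begin{Prop}\label{Lang}
Let $\bG$ act on itself by $\sigma$-conjugation. There is an equivalence $C^*(X)\simeq C^*_\bG(\bG)$, under which $\iota^*$ is
restriction to the point $1\in\bG$ and the subgroup $G(k)$.
\end{Prop}

\begin{proof}
Let $\bG\times\bG$ act on $\bG$ by left and right multiplication, so that $C^*_{\bG\times\bG}(\bG)\simeq\cA$. Restriction along
$(1,\sigma)\colon\bG\to\bG\times\bG$ gives a map of $\cA$-modules
$$C^*_{\bG\times\bG}(\bG)\otimes_{\cA\otimes\cA}\cA\longrightarrow C^*_\bG(\bG).$$
By \ref{EM}, applying $-\otimes_\cA\Fp$ turns it into the identity of $C^*(\bG)$, and so it is an equivalence. By \ref{discrete} and
the classical Eilenberg-Moore theorem for the pullback which defines $X$, its source is equivalent to $C^*(X)$. All these maps are
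compatible with restriction to $BG(k)$.
\end{proof}

\section{The Newton strata}\label{strata}

Consider the following subsets of $\bG$, which are invariant under $\sigma$-conjugation:
$$Z_{\le n}=\{g\mid l(g\sigma)\le n\},\qquad Z_{n,r}=\{g\mid l(g\sigma)=n,\ |g\sigma|=r\}.$$
By \ref{normalform}, the only pairs $(n,r)$ which occur are $(l(v),|v|)$ with $v$ straight. So $n$ is an integer, and for each $n$
there are finitely many $r$.

\begin{Lem}\label{closed}
The sets $Z_{\le n}$ and $Z_{\le n-1}\cup Z_{n,r}$ are closed.
\end{Lem}

\begin{proof}
Let $Y\subset\bG$ be closed and quasi-compact. By \ref{bounded} and \ref{normalform}, there is a projective subvariety
$Y'\subset\bG/\bB$ such that for each $g\in Y$ some chamber $D\in Y'$ has $\delta(D,g\sigma D)$ straight. So $Z_{\le n}\cap Y$ is the
projection of the closed subset of $Y\times Y'$ where $\delta(D,g\sigma D)$ has length at most $n$. For the second set, ask
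instead that this element have length less than $n$, or be a straight $v$ with $(l(v),|v|)=(n,r)$.
\end{proof}

For the rest of this section we fix $Z=Z_{n,r}$, and we compute $H^*_\bG[Z]$. For spherical $I$, let $Z_I$ be the set of $g\in Z$
such that $R_I$ is a vertex of $\langle\Min(g\sigma)\rangle$. This means that $d(x,gx)=r$ for some $x\in C$ with support $R_I$,
a condition on the double coset $\bP_Ig\bP_I$. For $g\in Z_I$, let $J$ be the type of the residue
$R^+=\operatorname{proj}_{R_I}gR_I$, and let $v$ be the shortest Weyl distance from $R^+$ to $g\sigma R^+$. We call $(J,v)$ the
\emph{symbol} of $g$. The elements of $Z_I$ with a given symbol form a \emph{piece}. By (\ref{proj}) and \ref{normalform}, $v$ is
straight, permutes the simple roots of $J$, and has $(l(v),|v|)=(n,r)$. So there are finitely many pieces.

\begin{Lem}\label{pieces}
Let $O$ be a piece of $Z_I$, with symbol $(J,v)$.
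\begin{enumerate}
\item $O$ is the set of $\sigma$-conjugates under $\bP_I$ of elements of $\bP_Jv\bP_J$. It is connected and closed in $Z$.
\item Restriction to the point $\dot v$ is an isomorphism $H^*_{\bP_I}(O)\cong H^*(L_J\cap G_v)$.
\item $H^*_{\bP_I}[O]$ is a free $H^*_{\bP_I}(O)$-module on one class $\theta_O$ of degree $2n$, which restricts to
$\xi_v\in H^{2n}[\bB v\bB]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Any $g\in O$ can be $\sigma$-conjugated by $\bP_I$ so that $R^+=R_J$, and then $g\in\bP_Jv\bP_J$. Take $x\in C\cap\Min(g\sigma)$ with
support $R_I$. For small $t>0$ the point $x_t\in C$ is regular with support $R_J$. By \ref{normalform}, every $g'\in\bP_Jv\bP_J$ is
in $Z$. Since $g'\in\bP_Jg\bP_J$, it is in $Z_I$ and it also has $R^+=R_J$. It follows that the proper map
$$\bP_I\times^{\bP_J}\overline{\bP_Jv\bP_J}\longrightarrow\bG,\qquad(h,g')\mapsto hg'\sigma(h)^{-1},$$
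sends $\bP_I\times^{\bP_J}\bP_Jv\bP_J$ bijectively onto $O$. It sends the complement outside $Z$, because $d(x_t,g'x_t)<r$ for $g'$
in the boundary of $\bP_Jv\bP_J$, by \ref{monotone}. This proves (1), and proper base change gives
$$H^*_{\bP_I}(O)\cong H^*_{\bP_J}(\bP_Jv\bP_J),\qquad H^*_{\bP_I}[O]\cong H^*_{\bP_J}[\bP_Jv\bP_J].$$
The inclusions $\bL_J\subset\bP_J$ and $\bL_J\dot v\subset\bP_Jv\bP_J\cong\mathbb A^n\times\bP_J$ are isomorphisms in cohomology.
The Lang map $\bL_J\to\bL_J\dot v$ is a Galois covering with group $L_J\cap G_v$. This gives (2). Finally, $\bP_J$ is connected
and the generator $\xi_v$ of \ref{cell} lies in the lowest non-zero degree, so it has a unique equivariant lift $\theta_O$.
Multiplication by $\theta_O$ is an equivalence in each cosimplicial degree, which gives (3).
\end{proof}

A simplex $\tau$ of $C$ is a chain $I_0\subsetneq\cdots\subsetneq I_j$ of spherical sets. Its stabilizer is $\bP_\tau=\bP_{I_0}$.
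Put $Z_\tau=Z_{I_0}\cap\cdots\cap Z_{I_j}$. Each piece of $Z_{I_0}$ lies in one $\bP_{I_0}$-double coset, so $Z_\tau$ is a union of
such pieces. Under $\sigma$-conjugation, $Z_\tau$ corresponds to the $\bG$-invariant closed subset
$$\widetilde Z_\tau=\{(g,s)\mid s\text{ is a simplex of }\langle\Min(g\sigma)\rangle\}\subset Z\times\bG/\bP_\tau,$$
where $\bG/\bP_\tau$ is viewed as the set of simplices of $\Delta$ of type $\tau$.

\begin{Prop}\label{descent}
Restriction is an equivalence $C^*_\bG[Z]\to\holim_\tau C^*_{\bP_\tau}[Z_\tau]$.
\end{Prop}

\begin{proof}
We have $C^*_{\bP_\tau}[Z_\tau]\simeq C^*_\bG(\bG\times\bG/\bP_\tau;\F_{\widetilde Z_\tau})$. Working in each cosimplicial degree,
it is enough to show that
$$C^*(Y;\F_Z)\longrightarrow\holim_\tau C^*(Y\times\bG/\bP_\tau;\F_{\widetilde Z_\tau})$$
is an equivalence for any quasi-compact separated scheme $Y$ mapping to $\bG$, the sheaves being pulled back.

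Define $\widetilde Z^\rho_\tau$ like $\widetilde Z_\tau$, but with $\Min(g\sigma)$ replaced by its intersection $M^\rho(g)$ with the
closed ball of radius $\rho$ about $o$. For $g\in Z$, the residue $hR_I$ is a vertex of $\langle M^\rho(g)\rangle$ if and only if
there is $x\in C$ with support $R_I$ such that
$$d(o,hx)\le\rho,\qquad d(x,h^{-1}g\sigma(h)x)\le r.$$
For each $x$ this is a closed condition on $(g,h)$, by \ref{monotone}, and only finitely many different conditions occur as $x$
varies. So $\widetilde Z^\rho_\tau$ is closed in the product of $Z$ and a projective subvariety of $\bG/\bP_\tau$. Conversely, the
part of $\widetilde Z_\tau$ over any projective subvariety lies in some $\widetilde Z^\rho_\tau$. Thus the target of our map is the
homotopy limit over $\rho$ of the complexes formed with $\widetilde Z^\rho_\tau$, and it suffices to treat these for all large $\rho$.

By proper base change we may check this over a geometric point of $Y$, with image $g\in\bG$. If $g\notin Z$, both sides vanish. If
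$g\in Z$, the fibres of $\widetilde Z^\rho_\tau$ are finite by \ref{finite}, and we obtain the map from $\Fp$ to the simplicial
cochains of $\langle M^\rho(g)\rangle$. By \ref{bounded}, for $\rho$ large in terms of $Y$ the convex set $M^\rho(g)$ is never
empty. Now apply \ref{nerve}.
\end{proof}

Let $\cS_{n,r}$ be the set of $w\in\cS$ with $(l(w),|w|)=(n,r)$. For such $w$, let $M_w=\langle\Min(\dot w\sigma)\rangle$, in the
building over $\bar k$, and let $M_{w,\tau}$ be its set of simplices of type $\tau$.

\begin{Prop}\label{orbits}
The maps $s\mapsto(\dot w,s)$ induce an equivalence, natural in $\tau$,
$$C^*_{\bP_\tau}(Z_\tau)\simeq C^*_\bG(\widetilde Z_\tau)\longrightarrow\prod_{w\in\cS_{n,r}}C^*_{G_w}(M_{w,\tau}),$$
and a bijection between the pieces of $Z_\tau$ and $\coprod_wM_{w,\tau}/G_w$. The simplices of a given $G_w$-orbit which lie in
$\Sigma$ form a single orbit of $N\cap G_w$.
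\end{Prop}

\begin{proof}
Give a simplex $h\tau\in M_{w,\tau}$ the symbol of $h^{-1}\dot w\sigma(h)\in Z_\tau$. This is constant on $G_w$-orbits. The
smallest vertex of the simplex is the support of some $x\in\Min(\dot w\sigma)$. By \ref{domain}, after acting by $U\cap G_w$ we may
assume $x\in\Sigma$. Let $aC$ be the chamber of $R(x_t)$ closest to $C$, for small $t>0$. Then the simplex is $a\tau$, and by
(\ref{proj}) and \ref{signs} its symbol is $(J,v)$ with $v=a^{-1}wa$. By Lang's theorem for $T$, the element $a$ has a lift $h\in N$
such that
$$h^{-1}\dot w\sigma(h)=\dot v.$$
So $v$ determines $w\in\cS$. Two solutions $h\in N$ of this equation differ by an element of $N\cap G_w$, so the symbol determines
the orbit, and the last assertion holds. Conversely, let $(J,v)$ be the symbol of a piece of $Z_\tau$. Then $v$ is conjugate to some
$w\in\cS_{n,r}$, and the equation has a solution $h\in N$. As $\dot v$ belongs to the piece, $h\tau$ is a simplex of $M_w$ with this
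symbol. This proves the bijection.

Conjugation by $h$ identifies the stabilizer of $h\tau$ in $G_w$ with $P_{I_0}\cap G_v$. This group preserves $R^+=R_J$, so it equals
$P_J\cap G_v$. The equivalence now follows from \ref{pieces}(2) and \ref{acyclic}.
\end{proof}

It remains to compare the classes $\theta_O$. We use the cyclic shift of Deligne and Lusztig (\cite{DL}, proof of Theorem 1.6).

\begin{Prop}\label{shift}
Let $I\subset I'$, let $O$ be a piece of $Z_I$ contained in $Z_{I'}$, with symbol $(J,v)$, and let $O'$ be the piece of $Z_{I'}$
which contains it. Let $aC$ be the chamber of $\operatorname{proj}_{R_{I'}}vR_{I'}$ closest to $C$. Then $\theta_{O'}$ restricts to
$q^{\beta_v(a)}\theta_O$.
\end{Prop}

\begin{proof}
Take $x\in C\cap\Min(v)$ with support $R_{I'}$. For small $t>0$, $aC$ is the chamber of $R(x_t)$ closest to $C$. By \ref{signs}, the
symbol of $O'$ has the form $(J',a^{-1}va)$. A wall between $C$ and $aC$ passes through $x$ and not through $x_t$. So it is
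transverse to $v$, and $aC$ is on its positive side. The point $vx$ is strictly on that side, and hence $vC$ is on that side too.
Therefore $\beta_v(a)=l(a)$, and we can write
$$v=ab,\qquad a^{-1}va=ba,\qquad l(a)+l(b)=n=l(ba).$$

Consider the maps $\mu,\mu'\colon\overline{\bB a\bB}\times\overline{\bB b\bB}\to\bG$ given by
$$\mu(g_1,g_2)=g_1g_2,\qquad\mu'(g_1,g_2)=g_2\sigma(g_1).$$
For both of them the preimage of $O'$ is $\bB a\bB\times\bB b\bB$, since the complement goes to $Z_{\le n-1}$. They differ by
$\sigma$-conjugation by $g_1\in\bP_{I'}$, and $\theta_{O'}$ is a $\bP_{I'}$-equivariant class. So
$\mu^*\theta_{O'}=\mu'^*\theta_{O'}$. Let $\theta_{O'}$ restrict to $c\,\theta_O$. Multiplication
$\bB a\bB\times^\bB\bB b\bB\to\bB ab\bB$ is an isomorphism, and so $\mu^*\theta_{O'}=c\,\xi_a\times\xi_b$. In the same way
$\mu'^*\theta_{O'}=\sigma^*\xi_a\times\xi_b$. Since $\sigma$ has degree $q^{l(a)}$ on $\mathbb A^{l(a)}$, we get $c=q^{l(a)}$.
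\end{proof}

\section{The cohomology of $X$}

We can now assemble the results of the last two sections. A character with values in $\Fp^\times$ is identified with the
corresponding one-dimensional module.

\begin{Thm}\label{Main}
Let $\mathcal D$ be any Kac-Moody root datum, $k$ a field with $q$ elements and $p$ a prime not dividing $q$.
\begin{enumerate}
\item For each $w\in\cS$ there is a unique character $\chi_w\colon G_w\to\Fp^\times$ which is trivial on the elements that fix a
point of $\Delta$, and which takes the value $q^{\beta_w(z)}$ on the elements of $N\cap G_w$ over $z\in C_W(w)$.
\item There is a convergent first quadrant spectral sequence of finite-dimensional vector spaces
$$E_1^{n,j}=\bigoplus_{w\in\cS,\ l(w)=n}H^{j-n}(G_w;\chi_w)\ \Longrightarrow\ H^{n+j}(X;\Fp).$$
\item The column $n=0$ is $H^*(BG(k);\Fp)$ and the edge homomorphism is $\iota^*$. The columns $n>0$ form a spectral sequence which
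converges to $H^*(X,BG(k);\Fp)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Fix $Z=Z_{n,r}$. By \ref{descent}, $C^*_\bG[Z]$ is the homotopy limit of the complexes $C^*_{\bP_\tau}[O]$ over the finite poset of
pairs $(\tau,O)$, where $O$ is a piece of $Z_\tau$. By \ref{pieces}, its cohomology is of finite type. Let
$\mathcal L(\tau,O)=H^{2n}_{\bP_\tau}[O]=\Fp\theta_O$. Placed in degree $2n$, this is the canonical truncation of
$C^*_{\bP_\tau}[O]$. So the cup product is a map of diagrams
$$C^*_{\bP_\tau}(O)\otimes\mathcal L(\tau,O)[-2n]\longrightarrow C^*_{\bP_\tau}[O],$$
and it is an equivalence by \ref{pieces}(3). By \ref{shift}, all maps in the diagram $\mathcal L$ are isomorphisms. Hence
$\mathcal L$ pulls back to a $G_w$-equivariant local system of rank one on each $M_w$, and \ref{orbits} gives
$$H^*_\bG[Z]\cong\bigoplus_{w\in\cS_{n,r}}H^{*-2n}_{G_w}(M_w;\mathcal L).$$
The complex $M_w$ is contractible by \ref{nerve}. So the summand indexed by $w$ is $H^{*-2n}(G_w;\chi_w)$, where we define
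$\chi_w=H^0(M_w;\mathcal L)$.

Let us compute this character. Each vertex $R$ of $M_w$ carries a generator $\theta_R$ of $\mathcal L$, and $h\theta_R=\theta_{hR}$
for $h\in G_w$. So $\chi_w$ is trivial on vertex stabilizers. An element of $G_w$ which fixes a point of $\Delta$ fixes its projection
to $\Min(\dot w\sigma)$, and hence a vertex of $M_w$. For a vertex $R$ of $\langle\Min(w)\rangle$, put $\beta(R)=\beta_w(u)$, where
$uC$ is any chamber of $\operatorname{proj}_RwR$ in $\Sigma$. The choice does not matter, as the walls of this residue are not
transverse. Consider an edge $R\subset R'$ of $\langle\Min(w)\rangle$ and move it into $C$ as in the proof of \ref{orbits}. Then
\ref{shift} says that parallel transport along the edge takes $\theta_{R'}$ to $q^{\beta(R')-\beta(R)}\theta_R$. Thus the elements
$q^{-\beta(R)}\theta_R$ form a section of $\mathcal L$ over the connected complex $\langle\Min(w)\rangle$. Since
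$\beta(zR)=\beta(R)+\beta_w(z)$, a lift of $z\in C_W(w)$ multiplies this section by $q^{\beta_w(z)}$. By the last assertion of
\ref{orbits} and by \ref{domain}, $G_w$ is generated by $U\cap G_w$, $N\cap G_w$ and a vertex stabilizer. This proves (1).

Every quasi-compact subset of $\bG$ lies in some $Z_{\le n}$. So, by \ref{Lang}, $C^*(X)$ is the homotopy limit of the tower
$C^*_\bG[Z_{\le n}]$. By \ref{closed}, the fibre of $C^*_\bG[Z_{\le n}]\to C^*_\bG[Z_{\le n-1}]$ is
$\bigoplus_rC^*_\bG[Z_{n,r}]$. We have just computed its cohomology, which vanishes below degree $2n$. The spectral sequence of the
tower gives (2). For $n=0$ we have $w=1$ and all classes $\theta_O$ are equal to $1$. Our equivalence
$C^*_\bG[Z_{\le0}]\simeq C^*(BG(k))$ is then restriction to the point $1$, and (3) follows from \ref{Lang}.
\end{proof}

The proof exhibits each $H^*(G_w;\chi_w)$ as the cohomology of a finite diagram of finite groups of Lie type $L_J\cap G_v$. When
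these have order prime to $p$, only the Weyl group is left.

\begin{Prop}\label{generic}
If $p$ does not divide $\det(qu-1\mid\Lambda)$ for any $u\in W$, then $H^*(G_w;\chi_w)\cong H^*(C_W(w);q^{\beta_w})$ for all
$w\in\cS$.
\end{Prop}

\begin{proof}
An element of order $p$ in $L_J\cap G_v$ would lie in an $F_v$-stable maximal torus. The fixed subgroup of such a torus has order
$|\det(qu-1)|$ for some $u\in W$, so there is no such element. Hence the stabilizers of $G_w$ on $M_w$ are acyclic, by
\ref{acyclic}. So are the stabilizers of $C_W(w)$ on $\langle\Min(w)\rangle$, which are subquotients of the groups $L_J\cap G_v$.
Both sides are therefore computed by invariant cochains with values in $\mathcal L$, and these agree by \ref{orbits}.
\end{proof}

\section{The range of validity of Friedlander's theorem}

Assume that $W$ is infinite, and let $\nu\ge2$ be the least cardinality of a non-spherical subset of $S$. A \emph{Coxeter element}
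of $W_J$ is a product of all the elements of $J$, each taken once. Let $c\ge1$ be the number of conjugacy classes of $W$ which
contain a Coxeter element of some infinite $W_J$ with $|J|=\nu$.

\begin{Thm}\label{range}
We have $H^i(X,BG(k);\Fp)=0$ for $i<2\nu$, and
$$H^{2\nu}(X,BG(k);\Fp)\cong\begin{cases}(\Fp)^c&\text{if }q^\nu\equiv1\;(p),\\0&\text{otherwise.}\end{cases}$$
In particular, $\iota^*$ is an isomorphism in degrees at most $2\nu-2$ and is injective in degree $2\nu-1$.
\end{Thm}

\begin{proof}
A straight element $w\ne1$ has infinite order. So $l(w)\ge\nu$, and equality forces $w$ to be a Coxeter element of an infinite $W_J$
with $|J|=\nu$. Such a $W_J$ is irreducible, and Coxeter elements of infinite irreducible Coxeter groups are straight
(\cite{Speyer}). The columns $n>\nu$ in \ref{Main} start in total degree $2\nu+2$. So the relative cohomology vanishes below degree
$2\nu$, and in that degree it is the sum of the $c$ groups $H^0(G_w;\chi_w)$ with $l(w)=\nu$. By \ref{Main}(1), it remains to show
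that $\beta_w(C_W(w))=\nu\Z$ for these $w$.

All proper parabolic subgroups of $W_J$ are finite. So $W_J$ is the smallest parabolic subgroup containing $w$, and $C_W(w)$
normalizes it. The normalizer of an infinite irreducible $W_J$ is $W_J\times W_{J^\perp}$, where $J^\perp$ consists of the elements
of $S-J$ which commute with $J$ (\cite{Deodhar}; \cite{Krammer}, 3.1). The homomorphism $\beta_w$ vanishes on $W_{J^\perp}$, which
is generated by involutions. So we need only consider the centralizer of $w$ in $W_J$.

This centralizer is virtually cyclic. Indeed, $W_J$ is the reflection group of a compact hyperbolic or Euclidean simplex
(\cite{Davis}, 6.9), and the hyperbolic case is clear. In the Euclidean case $w$ is conjugate to the product of a reflection and a
Coxeter element of a vertex stabilizer. The linear part of the latter fixes no non-zero vector, so the linear part of $w$ fixes at
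most a line, and the translations commuting with $w$ form a cyclic group.

Thus any $z\in C_{W_J}(w)$ satisfies $z^i=w^j$ for some $i>0$ and some $j$. Then $|\beta_w(z)|=|j|\nu/i=l(\dot z\sigma)$. By
\ref{normalform} this number is the length of a straight element, so it is $0$ or at least $\nu$. Since $\beta_w(w)=\nu$, the image
of $\beta_w$ is $\nu\Z$.
\end{proof}

For instance, $\nu=9$ for $E_{10}$, and Friedlander's theorem holds for this group through degree $16$, for all $q$ and all $p\nmid q$.

\begin{Thm}\label{primes}
Let $A$ be indecomposable and fix $q$. Let $\mathcal P$ be the set of primes $p\ne\ell$ for which $\iota$ is not an isomorphism in
mod $p$ cohomology.
\begin{enumerate}
\item $\mathcal P$ is empty if and only if $A$ is of finite type.
\item If $A$ is of affine type, then $\mathcal P$ is finite.
\item If $A$ is of indefinite type and $|S|\ge3$, then $\mathcal P$ contains every prime which divides none of the orders of the
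finite groups $L_I\cap G(k)$, $I$ spherical.
\end{enumerate}
\end{Thm}

\begin{proof}
If $W$ is finite, then $\cS=\{1\}$. If it is infinite, then $\mathcal P$ contains the prime divisors of $q^\nu-1\ge3$, by
\ref{range}. This proves (1).

In affine type $W$ is a crystallographic group and its translations act unipotently on $\Lambda$. The numbers $\det(qu-1)$ take
finitely many values, none of them zero, and so \ref{generic} applies to almost all $p$. Let $w\in\cS$, $w\ne1$. The translations
which commute with $w$ form a normal abelian subgroup of $C_W(w)$. It contains a power of $w$, so $\beta_w$ maps it onto $e_w\Z$ for
some $e_w>0$. The subgroup depends only on the linear part of $w$, and the restriction of $\beta_w$ to it depends only on the
oriented directions of the transverse walls. So the integers $e_w$ take finitely many values. If $p$ divides none of the numbers
$q^{e_w}-1$, then $q^{\beta_w}$ is non-trivial on this normal abelian subgroup and $H^*(C_W(w);q^{\beta_w})=0$. Now (2) follows from
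\ref{Main}(3).

For (3), note that $G(k)$ is acyclic: it acts on $M_1$ with quotient $C$, and the stabilizers are acyclic by \ref{acyclic}. We show
that $X$ is not. Put $Y=BG\pcom$ and write $\mathcal H(-)=H^*(-;\Z_p)\otimes\Q$. For a graded $\Q_p$-vector space with an action
of $\sigma$, call the generalized eigenspace of $q^j$ its part of \emph{weight} $j$, and let $\mathrm{e}(-)$ be the series whose
coefficient of $t^j$ is the Euler characteristic of that part. Let $W(t)$ and $W_I(t)$ be the growth series. The ring
$\mathcal H(BL_I)$ consists of the polynomial invariants of $W_I$, and degree $2j$ has weight $j$. The decomposition of $BG$ used in
\ref{discrete} shows that $\mathcal H(Y)$ is a sum of finite-dimensional weight spaces, with only the constants in weight zero, and
that
$$(1-t)^{\rk\Lambda}\,\mathrm{e}(\mathcal H(Y))=\sum_\tau\frac{(-1)^{\dim\tau}}{W_{I_0}(t)}=\frac1{W(t)}.$$
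The second equality is obtained by counting Schubert classes in the proof of (\ref{flags}). By the Eilenberg-Moore spectral sequence,
$\mathcal H(\Omega Y)$ is also a sum of finite-dimensional weight spaces, and its series is the inverse of $\mathrm{e}(\mathcal H(Y))$.
It is a free graded commutative algebra whose indecomposables are dual to $\pi_*(\Omega Y)\otimes\Q$. Hence
$$(1-t)^{\rk\Lambda}\,W(t)=\prod_{j\ge1}(1-t^j)^{-\epsilon_j},$$
where $\epsilon_j$ is the Euler characteristic of the weight $j$ part of $\pi_*(\Omega Y)\otimes\Q$.

The formula for $1/W(t)$ shows that $W(t)$ is a rational function whose zeros are roots of unity. Let $\lambda_1,\lambda_2,\ldots$
be the inverses of its poles, with multiplicity, and let $\lambda$ be their largest modulus. Under our hypothesis $W$ is neither
finite nor affine, so it has exponential growth (\cite{Harpe}) and $\lambda>1$. Taking logarithmic derivatives and applying M\"obius
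inversion, we get
$$j\,\epsilon_j=\sum_i\lambda_i^{\,j}+O(j\lambda^{j/2}).$$
By Dirichlet's approximation theorem, there are arbitrarily large multiples $j$ of $p-1$ for which all $\lambda_i^{\,j}$ have
argument in $[-\pi/4,\pi/4]$. For a large such $j$ we have $\epsilon_j\ne0$. So $\sigma$ has the eigenvalue $q^j\equiv1\;(p)$ on
some $\pi_i(Y)\otimes\Q$, and $1-\sigma$ is not surjective on the finitely generated $\Z_p$-module $\pi_i(Y)$. The space $X$ is
connected and there are exact sequences
$$0\to\operatorname{Coker}(1-\sigma\mid\pi_{i+1}Y)\to\pi_iX\to\operatorname{Ker}(1-\sigma\mid\pi_iY)\to0.$$
So $X$ has a non-zero homotopy group, and the first one maps onto $\Z/p$. By the Hurewicz theorem, $X$ is not acyclic.
\end{proof}

Among the finitely many primes left out in (3), those dividing $q^\nu-1$ belong to $\mathcal P$ by \ref{range}. We do not know whether
the others always do.

\begin{Rm}
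We finish by locating the class found by Aguad\'e and Ruiz. Let $S=\{s_1,s_2\}$, let $-a,-b$ be the off-diagonal entries of $A$, with
$ab>4$, and put $\gamma=s_1s_2$. We can take $\cS=\{\gamma^i\mid i\ge0\}$. For $w=\gamma^i\ne1$ the minimal sets in the two trees are
the standard apartments. So $G_w\subset N$ is an extension of $\langle\gamma\rangle$ by the finite group $T\cap G_w$, and $\chi_w$
takes the value $q^2$ on $\gamma$.

Let $\zeta\in\F_{p^2}$ be a root of $x^2+(2-ab)x+1$, of multiplicative order $m$. Assume as in \cite{AR}, section 9, that $p$ is odd,
$p\nmid ab(ab-4)$, $q\not\equiv\pm1$ and $q^m\equiv1\;(p)$. Replacing $\zeta$ by its inverse if necessary, we have $q\zeta^i=1$ for
a unique $i$ with $0<i<m/2$. The first non-zero column with $n>0$ belongs to $w=\gamma^i$, and all later ones start in total degree
greater than $2m$. The Sylow $p$-subgroup of $T\cap G_w$ is cyclic, and $\gamma$ acts on its elements of order $p$ through $\zeta$.
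So $\gamma$ acts on $H^{2j-1}(T\cap G_w;\chi_w)$ and on $H^{2j}(T\cap G_w;\chi_w)$ by $q^2\zeta^{-j}=\zeta^{-2i-j}$. The first
invariant class occurs for $j=m-2i$, in total degree $4i+2j-1=2m-1$. This is the class in $H^{2m-1}(X;\Fp)$ of \cite{AR}. It comes from
an element of order $p$ in a torus twisted by an element of infinite order of $W$, while $G(k)$ has no $p$-torsion at all.
\end{Rm}

\end{document}
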